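\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Confinement on rough domains]{On confining potentials and essential self-adjointness on Lipschitz and H\"older domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-\Delta+V$ be defined on $C_0^\infty(\Om)$, where $\Om\subset\IR^n$ is a bounded domain, and let $d$ be the distance to $\partial\Om$. For $C^2$ boundaries, Nenciu and Nenciu proved that $H$ is essentially self-adjoint if
$$
V\geq\frac1{d^2}\Bigl(\frac34-\frac1{\ln(1/d)}-\frac1{\ln(1/d)\ln\ln(1/d)}-\cdots\Bigr).
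$$
We prove this for all Lipschitz domains, whatever their Hardy constant. On each such domain, $-\Delta+c/d^2$ with $c\ge0$ is essentially self-adjoint if and only if $c\geq\frac34$. For $n\geq3$ the constant $\frac34$ fails in every H\"older class $C^{0,\alpha}$, $\alpha<1$, while $1-\alpha^2/4$ suffices. In the plane, $\frac34$ suffices for every continuous boundary. We also give necessary and sufficient conditions on a barrier $v(d)$. The proof uses Agmon weights built from a harmonic function and its translates.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{S:1}

A potential that grows fast enough at the boundary of a domain $\Om\subset\IR^n$ keeps a quantum particle inside, so that no boundary condition has to be chosen. Mathematically, this means that
$$
H=-\Delta+V
$$
is essentially self-adjoint on $C_0^\infty(\Om)$. The problem is to find the slowest growth of $V$, in terms of $d(x)=\dist(x,\partial\Om)$, which has this effect.

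On an interval the answer comes from Weyl's theory, and the critical potential is $\frac34d^{-2}$; see \cite[Theorem X.10]{RS}, and \cite{AGS} for refinements. On bounded $C^2$ domains, Brusentsev \cite{Bru} showed that $V\geq\frac34d^{-2}-cd^{-1}$ is enough. Nenciu and Nenciu \cite{NN} gave an abstract criterion for such domains and deduced the sufficient condition
\begin{equation}\label{E:log}
V\geq\frac1{d^2}\Bigl(\frac34-\frac1{\ln(1/d)}-\frac1{\ln(1/d)\ln\ln(1/d)}-\cdots\Bigr),
\end{equation}
with finitely many logarithmic terms and optimal constants. They pointed to boundaries less regular than $C^2$ as needing further study. Extensions to manifolds and to drift-diffusion operators \cite{PRS,NN2} keep a $C^2$ hypothesis.

For rough boundaries the closest result is due to Ward \cite{W}. It is \eqref{E:log} with $\frac34$ replaced by $1-\mu$, where $\mu$ is the constant in a Hardy inequality $-\Delta\geq\mu d^{-2}-C$ on $\Om$. Robinson's criterion for degenerate diffusions on rough domains \cite{Ro} likewise involves a Hardy constant. But $\mu<\frac14$ already for polygons with a large enough reentrant angle \cite{D}. This raises the question whether corners and spikes really make confinement harder.

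We show that on Lipschitz domains they do not. Condition \eqref{E:log} is sufficient on all of them, and $\frac34$ is the exact threshold on each one. For $n\ge3$ this cannot be extended to any H\"older class.

Two comments will help to place the proofs. First, we keep the scheme of \cite{NN}, namely Agmon's identity \cite{Ag} followed by a summation over boundary layers, but we do not use the Hardy inequality for $d$. We construct a function $\rho$, comparable to $d$ on a Lipschitz domain, for which $-\Delta\geq\frac14|\nabla\ln\rho|^2$. Then, by convexity,
$$
-\Delta+\frac3{4d^2}\geq\frac14|\nabla\ln\rho|^2+\frac34|\nabla\ln d|^2\geq\bigl|\nabla\ln(\rho^{1/4}d^{3/4})\bigr|^2 .
$$
Thus $\rho^{1/4}d^{3/4}$ is an Agmon weight, and only its size matters in the rest of the argument. The Hardy inequality for $\rho$ comes from the supersolution construction of Devyver, Fraas and Pinchover \cite{DFP}. Second, two questions are left open. We obtain only two-sided bounds for the optimal constant in the class $C^{0,\alpha}$ when $n\geq3$. We also do not know whether our exact criterion on Lipschitz domains extends to all nonnegative, possibly oscillating, barriers.

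Section~\ref{S:2} states the results. Section~\ref{S:3} constructs $\rho$ and proves the Agmon-type estimate. Section~\ref{S:4} contains the proofs of the theorems, including the counterexamples.

\section{Main results}\label{S:2}

Throughout, $n\geq2$, $\Om\subset\IR^n$ is a bounded domain, $V\in L^\infty_{\rm loc}(\Om)$ is real, and $\mathcal D(H)=C_0^\infty(\Om)$. We call $\partial\Om$ continuous, $C^{0,\alpha}$ or Lipschitz if near each boundary point, after a rigid motion, $\Om$ is the region above the graph of a function of that class. Since bounded perturbations preserve essential self-adjointness, a bounded function may be added to $V$ in all the statements about it.

We first consider barriers of the form
$$
v_\gamma(t)=\frac{\gamma(\ln(1/t))^2-\frac14}{t^2},\qquad0<t<1.
$$

\textbf{Condition (R).} \textit{The function $\gamma:[0,\infty)\to[\frac12,\infty)$ is bounded and Borel, and $\gamma-\gamma_0\in L^2(0,\infty)$ for some $\gamma_0$ of finite total variation on $[0,\infty)$.}

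For example, (R) holds if $t^2v_\gamma(t)$ is nonnegative, bounded and monotone.

\begin{theorem}\label{T:1}
If $\gamma$ satisfies {\rm(R)}, the following are equivalent.
\begin{enumerate}
\item[(a)] For every bounded Lipschitz domain $\Om\subset\IR^n$ and every $V$ with $V\geq v_\gamma(d)$ near $\partial\Om$, the operator $H$ is essentially self-adjoint.
\item[(b)] The operator $-\frac{d^2}{dt^2}+v_\gamma$ is limit point at $0$.
\item[(c)] $\displaystyle\int_0^\infty\exp\Bigl(2\int_0^\sigma(\gamma(\tau)-1)\,d\tau\Bigr)d\sigma=\infty$.
\end{enumerate}
\end{theorem}

The function $G$ of \cite[Theorem 1]{NN} corresponds to $\gamma(\ln(1/t))=tG'(t)$, and (c) is the integral form of condition $(\Sigma.2)$ there.

We turn to explicit conditions. Put $L_1(t)=\ln(1/t)$ and $L_{j+1}=\ln L_j$.

\begin{theorem}\label{T:2}
The operator $H$ is essentially self-adjoint in each of the following cases.
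\begin{enumerate}
\item[(i)] $\partial\Om$ is $C^{0,\alpha}$, $0<\alpha\leq1$, and near $\partial\Om$
$$
V\geq\frac1{d^2}\Bigl(1-\frac{\alpha^2}4-\sum_{j=1}^p\frac1{L_1(d)\cdots L_j(d)}\Bigr)-\frac{f(d)}d,
$$
where $p\geq1$, and $f\geq0$ is a Borel function, integrable at $0$, with $tf(t)\to0$ as $t\to0$.
\item[(ii)] $n=2$, $\partial\Om$ is continuous, and $V\geq d^{-2}\bigl(\frac34-\frac1{2L_1(d)}\bigr)$ near $\partial\Om$.
\end{enumerate}
\end{theorem}

For $\alpha=1$, part (i) is \cite[Theorem 2]{NN} with ``$C^2$'' replaced by ``Lipschitz''. The constants in front of the logarithms are then optimal by Theorem~\ref{T:1}. The leading constant is optimal on every single domain:

\begin{theorem}\label{T:3}
Let $\partial\Om$ be Lipschitz. If $0\leq V\leq c/d^2$ near $\partial\Om$ with $c<\frac34$, then $H$ is not essentially self-adjoint. Consequently, for $c\geq0$, the operator $-\Delta+c/d^2$ is essentially self-adjoint if and only if $c\geq\frac34$.
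\end{theorem}

The regularity assumption is optimal on the H\"older scale:

\begin{theorem}\label{T:4}
Let $n\geq3$ and $0<\alpha<1$, and let $c>0$ satisfy
\begin{equation}\label{E:calpha}
\alpha\sqrt{c+\tfrac14}+(1-\alpha)\sqrt c<1.
\end{equation}
Then there are a bounded $C^{0,\alpha}$ domain $\Om\subset\IR^n$ and a potential $V\geq c/d^2$ such that $H$ is not essentially self-adjoint.
\end{theorem}

For each $\alpha<1$, \eqref{E:calpha} holds for some $c>\frac34$. For each $c<1$, it holds when $\alpha$ is small. So, for $n\geq3$, the optimal constant in the class $C^{0,\alpha}$ lies in $(\frac34,1-\frac{\alpha^2}4]$ and tends to $1$ as $\alpha\to0$. In the plane it equals $\frac34$ for all $\alpha$.

We end by comparing (R) with the hypotheses of \cite[Theorem 1]{NN}, which allow some oscillating and sign-changing barriers. On $C^2$ domains all conditions on the shape of the barrier can be replaced by semiboundedness. On Lipschitz domains they cannot.

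\begin{theorem}\label{T:5}
Consider real $v\in L^\infty_{\rm loc}(0,\infty)$ such that $T_v=-\frac{d^2}{dt^2}+v$ is bounded below on $C_0^\infty(0,1)$.
\begin{enumerate}
\item[(i)] The condition $V\geq v(d)$ near $\partial\Om$ implies essential self-adjointness on all bounded $C^2$ domains if and only if $T_v$ is limit point at $0$.
\item[(ii)] There are such a $v$, with $T_v$ limit point at $0$, a polygon $\Om\subset\IR^2$ and $V\geq v(d)$ for which $H$ is nonnegative but not essentially self-adjoint.
\end{enumerate}
\end{theorem}

Part (i) contains \cite[Theorem 1]{NN} for $n\ge2$. Indeed, for $v=(G')^2-\frac1{4t^2}$ the operator $T_v$ is nonnegative by Hardy's inequality, and it is limit point by the one-dimensional case of that theorem.

\section{Agmon-type estimates}\label{S:3}

We begin with the Hardy inequality of \cite{DFP}, and include its short proof.

\begin{lemma}\label{L:hardy}
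Let $u,h$ be positive, locally Lipschitz, superharmonic functions on an open set $D$, and let $\rho=u/h$. Then, for all compactly supported $\phi\in H^1(D)$,
\begin{equation}\label{E:hardy}
\int_D|\nabla\phi|^2\geq\frac14\int_D|\nabla\ln\rho|^2|\phi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may take $\phi$ real and smooth. Put $X=\nabla\ln u$ and $Y=\nabla\ln h$. Testing $-\Delta u\geq0$ with $\phi^2/u$ gives $\int2\phi\nabla\phi\cdot X\geq\int\phi^2|X|^2$, and similarly for $Y$. Now integrate
$|\nabla\phi|^2\geq\phi\nabla\phi\cdot(X+Y)-\frac14|X+Y|^2\phi^2$
and use $\frac12(|X|^2+|Y|^2)-\frac14|X+Y|^2=\frac14|X-Y|^2$.
\end{proof}

Our model is a \emph{periodic graph domain} $D=\{(x',x_n):x_n>\varphi(x')\}$. Here $\varphi$ is continuous and periodic in each variable, and
$$|\varphi(x')-\varphi(y')|\leq\omega(|x'-y'|)$$
with $\omega$ nondecreasing and $\omega(r)\geq r$. When working in $D$ we write $d=\dist(\cdot,\partial D)$. Put $r_k=e^{-k}$ for $k\geq1$. A \emph{Hardy family with levels $t_k$} is a sequence of positive, locally Lipschitz functions $\rho_k$ on $D$, with the periods of $\varphi$, such that:
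\begin{enumerate}
\item[(H1)] each $\rho_k$ satisfies \eqref{E:hardy};
\item[(H2)] $\rho_k=t_k$ on $\{d\leq r_k\}$, and $\rho_k\geq1$ for large $x_n$;
\item[(H3)] $\inf_k\inf_K\rho_k>0$ for each compact $K\subset D$.
\end{enumerate}

\begin{lemma}\label{L:family}
{\rm(i)} There is a Hardy family with $t_k=3\omega(r_k)$ and $\rho_k\geq d/(2n)$.

{\rm(ii)} If $\omega(r)=Lr$, this family also satisfies $\rho_k\leq C(n,L)d$ on $\{d>r_k\}$.

{\rm(iii)} If $n=2$, there is a Hardy family with $t_k=Ckr_k$, whatever $\omega$ is.
\end{lemma}

\begin{proof}
Write $r=r_k$. By mollification, choose a smooth periodic $\tilde\varphi$ with $\varphi-r\leq\tilde\varphi\leq\varphi$, which is $L$-Lipschitz in case (ii). Let $\tilde D\supset D$ be the region above its graph. Let $u$ be $x_n$ minus the bounded harmonic function in $\tilde D$ with boundary values $\tilde\varphi$. Then $u$ is periodic, vanishes on $\partial\tilde D$, and satisfies
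\begin{equation}\label{E:u}
x_n-\max\varphi\leq u\leq x_n-\min\varphi+1 .
\end{equation}
The maximum principle for functions bounded below on a subdomain of a half-space gives $u>0$ and $u(x)>u(x-te_n)$ in $\tilde D$ for all $t>0$. Here $u$ is extended by zero, which makes it Lipschitz and subharmonic on $\IR^n$. In particular the harmonic function $\partial_nu$ is positive in $\tilde D$.

(i) Let $t=3\omega(r)$. The function $h(x)=t^{-1}(u(x)-u(x-te_n))$ is positive and superharmonic in $\tilde D$. So
$$
\rho_k(x)=\frac{u(x)}{h(x)}=\frac t{1-u(x-te_n)/u(x)}\geq t
$$
satisfies (H1). If $d(x)\leq r$, then $x_n-\tilde\varphi(x')\leq2r+\omega(r)\leq t$, and hence $\rho_k(x)=t$. If $d(x)\leq2t$, then $\rho_k(x)\geq d(x)/2$. If $d(x)>2t$, the gradient estimate for positive harmonic functions gives $|\nabla\ln u|\leq2n/d(x)$ on the segment $[x-te_n,x]$. Therefore $1-u(x-te_n)/u(x)\leq2nt/d(x)$. Thus $\rho_k\geq d/(2n)$ everywhere, and (H2), (H3) follow.

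(ii) Put $\ell(x)=x_n-\tilde\varphi(x')$. We need the estimate
\begin{equation}\label{E:un}
u\leq C\ell\,\partial_nu\quad\text{in }\tilde D,\qquad C=C(n,L)\geq1,
\end{equation}
familiar from free boundary theory \cite[Chapter 11]{CS}. To prove it, fix $x$, and let $\ell=\ell(x)$ and $\xi=x-\ell e_n$. For $y\in B(\xi,\ell)$, monotonicity and Harnack's inequality give
$u(y)\leq u(y',\xi_n+(L+2)\ell)\leq Cu(x)$.
As $u$ vanishes on a cone with vertex $\xi$, the mean value inequality gives
$\sup_{B(\xi,a/3)}u\leq(1-\kappa)\sup_{B(\xi,a)}u$ for all $a>0$, with $\kappa=\kappa(n,L)>0$. Hence $u(\xi+\eta\ell e_n)\leq u(x)/2$ for some $\eta=\eta(n,L)\in(0,1)$. So $\partial_nu\geq u(x)/(2\ell)$ somewhere on $[\xi+\eta\ell e_n,x]$, and Harnack's inequality for $\partial_nu$ yields \eqref{E:un}.

Now let $d(x)>r$. If $\ell(x)\leq t$, then $\rho_k(x)=3Lr\leq3Ld(x)$. Otherwise \eqref{E:un} gives $u(x-te_n)/u(x)\leq e^{-t/(C\ell(x))}$, whence $\rho_k(x)\leq2C\ell(x)\leq2C(L+2)d(x)$.

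(iii) Map $\tilde D$ conformally onto the upper half-plane, fixing $\infty$. A positive harmonic function in the half-plane that vanishes on the real axis is linear. So $u$ is the imaginary part of such a map $\Psi$, and $\Psi'=\partial_2u+i\partial_1u$ has positive real part. By Koebe's one-quarter theorem, $|\Psi'|\geq u/(4\dist(\cdot,\partial\tilde D))$. Hence $|\Psi'|\geq u/(8r)$ on $\{d\leq r\}$.

Let $P$ be the Poisson integral in the right half-plane of the boundary values $\min(|w|,1/r)$:
$$
P(a+ib)=\frac1\pi\int_\IR\frac{\min(|b+a\tau|,e^k)}{1+\tau^2}\,d\tau\leq Ck(1+|a+ib|).
$$
By inversion symmetry, the set $\{i\tau:|\tau|\geq|w|\}$ has harmonic measure $\frac12$ at $w$. Therefore $P(w)\geq\frac12\min(|w|,1/r)$. By \eqref{E:u}, $u$ is bounded on $\{d\leq1\}$, uniformly in $k$. So the positive harmonic function $h=P\circ\Psi'$ satisfies $u/h\leq C_0r$ on $\{d\leq r\}$, with $C_0$ independent of $k$. Put
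$$\rho_k=k\max(u/h,C_0r).$$
Truncation and multiplication by a constant preserve \eqref{E:hardy}. Finally, $|\Psi'|\leq2u/d$ gives $\rho_k\geq C^{-1}(1/u+2/d)^{-1}$. Together with \eqref{E:u} and Harnack's inequality, this proves (H2) and (H3).
\end{proof}

In the rest of this section $\sigma=\ln(1/d)$, and $q\geq0$ is a bounded Borel function on $\IR$ which vanishes on $(-\infty,0)$.

\begin{prop}\label{P:agmon}
Let $(\rho_k)$ be a Hardy family on $D$. Let $A,a:\IR\to[0,\frac12]$ be Borel functions, with $A=0$ on $(-\infty,0)$ and
$$A(\ln(1/\rho_k))\leq a(\sigma)\quad\text{on }\{d>r_k\}\text{ for every }k.$$
Put $B=\sqrt{q(1-4a^2)}$ and assume that
\begin{equation}\label{E:series}
\sum_{k\geq1}\exp\Bigl(-2k+2\int_0^{\ln(1/t_k)}A+2\int_0^kB\Bigr)=\infty .
\end{equation}
If $W\in L^\infty_{\rm loc}(D)$ and $W\geq q(\sigma)/d^2$, then every distributional solution $\psi\in L^2(D)$ of $(-\Delta+W+1)\psi=0$ is zero.
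\end{prop}

\begin{proof}
We may take $\psi$ real. By interior regularity, $\psi\in H^2_{\rm loc}$. If $f$ is Lipschitz with compact support in $D$, testing the equation with $f^2\psi$ gives Agmon's identity
$$
\int|\nabla(f\psi)|^2+(W+1)f^2\psi^2=\int|\nabla f|^2\psi^2 .
$$
Fix $k$ and put $s=\ln(1/\rho_k)$. By (H1),
\begin{equation}\label{E:agmon}
\int\bigl(\tfrac14|\nabla s|^2+W+1\bigr)f^2\psi^2\leq\int|\nabla f|^2\psi^2 .
\end{equation}
A cutoff at infinity and Fatou's lemma extend \eqref{E:agmon} to all bounded Lipschitz $f$ supported in $\{d\geq r_{k+1}\}$. We take
$$
F=\exp\Bigl(-\int_0^sA-\int_0^{\min(\sigma,k)}B\Bigr),\qquad
f=F\min\Bigl(1,\frac{(d-r_{k+1})_+}{r_k-r_{k+1}}\Bigr).
$$
This $f$ is admissible, since it is periodic and equals $1$ for large $x_n$. Almost everywhere on $\{d>r_k\}$, the Cauchy--Schwarz inequality gives
$$
\frac{|\nabla f|}f\leq2a(\sigma)\,\frac{|\nabla s|}2+\sqrt{1-4a(\sigma)^2}\;\frac{\sqrt{q(\sigma)}}d\leq\bigl(\tfrac14|\nabla s|^2+W\bigr)^{1/2}.
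$$
On $\{d\leq r_k\}$ the function $F$ equals a constant $F_k$, and $|\nabla f|\leq2F_k/r_k$. So \eqref{E:agmon} yields
$$
r_k^2F_k^{-2}\int_{\{d>r_k\}}F^2\psi^2\leq4\int_{\{r_{k+1}<d\leq r_k\}}\psi^2 .
$$
The right-hand sides are summable in $k$, while $\sum_kr_k^2F_k^{-2}$ is the series \eqref{E:series}. By (H3), $F$ has a positive lower bound on each compact set, independent of $k$. Hence $\psi=0$.
\end{proof}

To pass to bounded domains, note that a local graph function, restricted to a cube and extended by even reflections, becomes periodic and keeps its modulus of continuity. Thus, if $\partial\Om$ is continuous, each $\xi\in\partial\Om$ has, after a rigid motion, a periodic graph domain $D$ and an $R>0$ with $D\cap B(\xi,4R)=\Om\cap B(\xi,4R)$.

\begin{lemma}\label{L:local}
Let $V\geq q(\sigma)/d^2$ in $\Om$. If the conclusion of Proposition~\ref{P:agmon} holds in each of these domains $D$, then $H$ is essentially self-adjoint.
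\end{lemma}

\begin{proof}
As $H\geq0$, it suffices to show that every $\psi\in\ker(H^*+1)$ is zero. Let $Q(\Om)$ be the closure of $C_0^\infty(\Om)$ in the form norm of $H+1$.

Fix $\xi$, $D$ and $R$. The distances to $\partial\Om$ and to $\partial D$ agree on $\Om\cap B(\xi,2R)$. Let $W=V$ on this set and $W=q(\sigma)/d^2$ on the rest of $D$, and define $Q(D)$ using $W$. For $\chi\in C_0^\infty(B(\xi,R))$,
$$
(-\Delta+W+1)(\chi\psi)=-2\operatorname{div}(\psi\nabla\chi)+\psi\Delta\chi\quad\text{in }D.
$$
The right-hand side is a bounded functional on $Q(D)$. So it equals $(-\Delta+W+1)w$ for some $w\in Q(D)$. Then $\chi\psi-w$ is an $L^2$ solution of the homogeneous equation, and therefore $\chi\psi=w$. Multiply a sequence of test functions approximating $w$ by a cutoff that is supported in $B(\xi,2R)$ and equals $1$ on $B(\xi,R)$. This shows that $\chi\psi\in Q(\Om)$.

A partition of unity and interior regularity now give $\psi\in Q(\Om)$. Since $\psi$ is orthogonal to $C_0^\infty(\Om)$ in $Q(\Om)$, it vanishes.
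\end{proof}

\section{Proofs of the main theorems}\label{S:4}

In the first two proofs we add a constant to $V$, so that $V\geq q(\sigma)/d^2$ holds in all of $\Om$. By Lemma~\ref{L:local}, it is then enough to verify the hypotheses of Proposition~\ref{P:agmon}.

\begin{proof}[Proof of Theorem~\ref{T:1}]
Replacing $\gamma_0$ by $\max(\gamma_0,\frac12)$, we may assume that $\gamma_0\geq\frac12$.

(c)$\Rightarrow$(a). We have $\int_0^\sigma(\gamma-\gamma_0)=O(\sqrt\sigma)$, so (c) forces $\lim_{\sigma\to\infty}\gamma_0\geq1$. After changing $\gamma_0$ on a bounded interval, we may assume that $\gamma_0\geq\frac34$. On $[0,\infty)$ put
$$
q=\gamma^2-\tfrac14,\qquad q_0=\gamma_0^2-\tfrac14,\qquad A=\frac1{4\gamma_0}\leq\frac13 ,
$$
and extend $q$ and $A$ by zero. By Lemma~\ref{L:family}(i) and (ii), there is a $C_0$ such that $|\ln(1/t_k)-k|\leq C_0$, and $|\ln(1/\rho_k)-\sigma|\leq C_0$ on $\{d>r_k\}$. Hence we may take
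$$
a(\tau)=\min\bigl\{\tfrac13,\ A(\tau)+\Var(A;[\tau-C_0,\tau+C_0])\bigr\}.
$$
Note that $\int_\IR|a-A|\leq2C_0\Var(A;\IR)<\infty$.

Consider the plane vectors $p=(\frac12,\sqrt q)$ and $p_0=(\frac12,\sqrt{q_0})$, of lengths $\gamma$ and $\gamma_0$. Since $q_0\geq\frac5{16}$,
$$
A+\sqrt{q(1-4A^2)}=\frac{p\cdot p_0}{|p_0|}\geq|p|-\frac{|p-p_0|^2}{2|p_0|}\geq\gamma-C(\gamma-\gamma_0)^2 .
$$
The function $\sqrt{1-4x^2}$ is Lipschitz on $[0,\frac13]$, so
$$A+B\geq\gamma-C(\gamma-\gamma_0)^2-C|a-A|\quad\text{on }[0,\infty).$$
Thus the $k$th term of \eqref{E:series} is at least $C^{-1}\exp(2\int_0^k(\gamma-1))$. As $\gamma$ is bounded, (c) makes the series diverge.

(a)$\Rightarrow$(b). Let $\Om$ be a ball, and let $V=v_\gamma(d)$ near $\partial\Om$ and $V=0$ elsewhere. Near the boundary, the radial part of $H$ is unitarily equivalent to a bounded perturbation of $-\frac{d^2}{dt^2}+v_\gamma$. In the limit circle case, the radial solution of $(-\Delta+V)\psi=i\psi$ which is regular at the centre lies in $L^2(\Om)$. This contradicts (a).

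(b)$\Rightarrow$(c). The solutions of $\psi''=v_\gamma\psi$ are $t^{1/2}y(\ln(1/t))$, where $y''=\gamma^2y$. If $y(0)=1$ and $y'(0)>0$, then $z=y'/y$ solves $z'=\gamma^2-z^2$, so it stays positive and bounded. Moreover
$$
z\leq\frac{z^2+\gamma_0^2}{2\gamma_0}=\gamma+\frac{(\gamma-\gamma_0)^2}{2\gamma_0}-\frac{z'}{2\gamma_0}.
$$
Since $1/\gamma_0$ has finite variation, integration by parts in the last term gives $\ln y(\sigma)\leq\int_0^\sigma\gamma+C$. If (c) fails, then $\int_0^\infty e^{-2\sigma}y^2\,d\sigma<\infty$ for two independent solutions $y$. This is the limit circle case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
In case (ii) set $\alpha=1$. Put $c=1-\alpha^2/4$. In both cases the hypothesis reads $V\geq(c-m(\sigma))/d^2$ for large $\sigma$, where $m\geq0$ tends to zero and is square integrable at infinity. Choose $\sigma_0>0$ so large that $m$ is defined and at most $c$ on $[\sigma_0,\infty)$. Let $q=c-m$ there and $q=0$ elsewhere.

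Take $a=\alpha/4$ and $A=a\one_{[0,\infty)}$. Then $1-4a^2=c$, and for $\sigma\geq\sigma_0$
$$B=\sqrt{c(c-m)}\geq c-\frac m2-\frac{m^2}{2c}.$$
For large $k$, the $k$th term of \eqref{E:series} is therefore at least
$$
C^{-1}\,(r_k^\alpha/t_k)^{\alpha/2}\exp\Bigl(-\int_{\sigma_0}^km\Bigr).
$$
In case (i), Lemma~\ref{L:family}(i) gives $t_k=Cr_k^\alpha$. The expression above is then comparable to $(L_1(r_k)\cdots L_p(r_k))^{-1}=(k\ln k\,\ln\ln k\cdots)^{-1}$. In case (ii), Lemma~\ref{L:family}(iii) gives $t_k=Ckr_k$, and it is comparable to $k^{-1/2}k^{-1/2}$. Both series diverge.
\end{proof}

For the negative results we use the following fact. If $V\geq0$, then $H$ is bounded below by a positive constant, so a nonzero $L^2$ solution of $\Delta\psi=V\psi$ rules out essential self-adjointness. Such solutions will be built with the help of two model problems. Put
\begin{align*}
d_1(y)&=(y_1)_+,&\beta_1(c)&=\tfrac12+\sqrt{c+\tfrac14},\\
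d_2(y)&=\sqrt{y_1^2+y_2^2},&\beta_2(c)&=\sqrt c .
\end{align*}
Then $d_i^{\beta_i(c)}$ solves $\Delta u=cu/d_i^2$ in $\Gamma_i=\{d_i>0\}$. Differential inequalities are understood in the sense of distributions.

\begin{lemma}\label{L:cone}
Let $c>0$ and $\beta>\beta_i(c)$. For all small $\eta>0$, the function
$$
Z(y)=\bigl(|y|^{2-n-\beta}-|y|^\beta\bigr)_+\bigl((d_i(y)/|y|)^{\beta_i(c)}-\eta\bigr)_+
$$
satisfies $\Delta Z\geq cZ/d_i^2$ in $\IR^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
Write $\beta_i=\beta_i(c)$, $\lambda_i=\beta_i(\beta_i+n-2)$ and $\lambda=\beta(\beta+n-2)>\lambda_i$. On the unit sphere, $\Theta=d_i^{\beta_i}-\eta$ satisfies
$$
\bigl(\Delta_{S^{n-1}}-cd_i^{-2}+\lambda\bigr)\Theta=(\lambda-\lambda_i)d_i^{\beta_i}-\eta(\lambda-cd_i^{-2}).
$$
This is nonnegative where $d_i^2\leq c/\lambda$, and also elsewhere if $\eta$ is small. Separation of variables gives the claim on $\{Z>0\}$. Extending a nonnegative subsolution with zero boundary values by zero preserves the inequality.
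\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3}]
The last assertion follows from the first and Theorem~\ref{T:2}. For the first, we may assume that $c>0$ and that $0\leq V\leq c/d^2$ in all of $\Om$. Positive solutions of $\Delta u=Vu$ then obey Harnack's inequality in the balls $B(x,d(x)/2)$, with a uniform constant. Fix $x_0\in\Om$. The set $\mathcal P$ of positive solutions with $u(x_0)=1$ is convex, and compact under locally uniform convergence. Choose $c'>c$ and $\beta$ with $1<\beta_1(c')<\beta<\frac32$, and put $b=n-2+\beta$.

We claim that, for each $\xi\in\partial\Om$ at which a local graph function is differentiable, there is a $K_\xi\in\mathcal P$ with
\begin{equation}\label{E:martin}
K_\xi(x)\leq C_\xi|x-\xi|^{-b},\qquad x\in\Om.
\end{equation}
Let $\xi=0$, and let $e_1$ be the inner normal. Take $Z$ from Lemma~\ref{L:cone} for $i=1$, $c'$ and $\beta$. It is supported in a convex cone $\Gamma=\{y_1\geq\eta'|y|\}$ with $\eta'>0$. As $y\to0$ in $\Gamma$, we have $y\in\Om$ and $d(y)/y_1\to1$. Hence there is an $R>0$ such that
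$$y\in\Om,\qquad d(y)\geq y_1/2,\qquad V(y)\leq c'/y_1^2\qquad\text{for }y\in\Gamma,\ 0<|y|\leq2R.$$

For small $\varepsilon$, let $g_\varepsilon$ be the form solution of $(-\Delta+V)g=\one_{B(\varepsilon e_1,\varepsilon/4)}$, rescaled so that $g_\varepsilon(x_0)=1$. It is positive. It is dominated by a multiple of the Dirichlet solution for $V=0$, so it vanishes continuously on $\partial\Om$. Extended by zero, it is subharmonic outside $B(0,2\varepsilon)$. The constants below do not depend on $\varepsilon$ or $r$.

Let $4\varepsilon\leq r\leq R/4$. The function $Z_r(x)=Z((x-re_1)/R)$ has compact support in $\Om$, and $\Delta Z_r\geq VZ_r$ away from $re_1$. On $\partial B(re_1,r/4)$ we have $Z_r\leq Cr^{-b}$ and $g_\varepsilon\geq C^{-1}g_\varepsilon(re_1)$. By the maximum principle, $g_\varepsilon\geq C^{-1}r^bg_\varepsilon(re_1)Z_r$ outside this ball. Evaluating at $Re_1/2$, where $g_\varepsilon\leq C$ by Harnack's inequality, we obtain
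\begin{equation}\label{E:axis}
g_\varepsilon(re_1)\leq Cr^{-b}.
\end{equation}

Next we extend this bound off the axis, by a Domar-type proof of the Carleson estimate (compare \cite{AHL}). Let $C_1\varepsilon\leq r\leq r_0$, with $C_1$ large and $r_0$ small. Each $z\in\Om$ with $r/2\leq|z|\leq2r$ is joined to $re_1$ by a Harnack chain of at most $C(1+\ln(2r/d(z)))$ balls which avoid $B(0,2\varepsilon)$. To see this, move upwards in the Lipschitz chart to a height comparable to $r$, then across, then down. Hence
$$g_\varepsilon(z)\leq C(r/d(z))^Ng_\varepsilon(re_1)$$
for some fixed $N$. For every $p>0$, a nonnegative subharmonic function satisfies $g(x)^p\leq C_pr^{-n}\int_{B(x,r/2)}g^p$ \cite[Theorem 9.20]{GT}. Take $p=1/(2N)$ and $|x|=r$. Since $\int_{\Om\cap B(0,2r)}(r/d)^{1/2}\leq Cr^n$, we get $g_\varepsilon(x)\leq Cg_\varepsilon(re_1)\leq C|x|^{-b}$ by \eqref{E:axis}. The maximum principle extends this bound to $|x|\geq r_0$. A subsequential limit as $\varepsilon\to0$ proves \eqref{E:martin}.

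Let $E_j$ be the set of $\xi\in\partial\Om$ for which \eqref{E:martin} holds with $C_\xi=j$ and some $K_\xi\in\mathcal P$. It is closed, because $\mathcal P$ is compact. By Rademacher's theorem, some $E_j$ has positive surface measure. Let $\mu$ be the normalized surface measure on it. Approximate $\mu$ weakly by finitely supported probability measures on $E_j$, and form the corresponding convex combinations of the $K_\xi$. A subsequence converges to some $\psi\in\mathcal P$ with
$$
\psi(x)\leq j\int|x-\xi|^{-b}\,d\mu(\xi)\leq Cd(x)^{1-\beta}.
$$
Here we used $\mu(B(x,r))\leq Cr^{n-1}$ and $b>n-1$. Since $\beta<\frac32$, we have $\psi\in L^2(\Om)$.
\end{proof}

In the remaining counterexamples we are free to increase the potential, so subsolutions are enough.

\begin{lemma}\label{L:sub}
Let $P\in L^\infty_{\rm loc}(\Om)$, and let $\psi_0\in C^\infty(\Om)\cap L^2(\Om)$ be nonnegative and nonzero, with $\Delta\psi_0\geq P\psi_0$. Then there are $V\in L^\infty_{\rm loc}(\Om)$ with $V\geq P$ and a positive $\psi\in C^1(\Om)\cap L^2(\Om)$ such that $\psi\geq\psi_0$ and $\Delta\psi=V\psi$.
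\end{lemma}

\begin{proof}
Put $g=\Delta\psi_0-P\psi_0$. If $g=0$, take $V=P$ and $\psi=\psi_0$, which is positive by the strong maximum principle. Otherwise choose a compact $K\subset\Om$ with $g_0=g\one_K\neq0$. The form solution $w$ of $(-\Delta+P_+)w=g_0$ is positive, $C^1$ and square integrable. Take $\psi=\psi_0+w$ and $V=P+(g-g_0+P_-w)/\psi$.
\end{proof}

Put $B_*=B(e_1/2,1/8)$ and $\nu_a=a^{-n}\one_{aB_*}$ for $a>0$. The next lemma passes from one scale to a smaller one.

\begin{lemma}\label{L:move}
Let $c>0$ and $\beta>\beta_i(c)$. There are $C,\eta>0$ such that, for all $a>0$ and $0<\varepsilon\leq\frac14$, some Lipschitz function $\phi\geq0$ supported in $\{\eta\varepsilon a\leq|y|\leq a,\ d_i(y)\geq\eta|y|\}$ satisfies
$$
(-\Delta+cd_i^{-2})\phi\leq C\varepsilon^{-\beta}\nu_{\varepsilon a}-\nu_a .
$$
\end{lemma}

\begin{proof}
By scaling, we may take $a=1$. Choose $c'>c$ with $\beta>\beta_i(c')$, and take the corresponding $Z$ from Lemma~\ref{L:cone}, positive on $\overline{B_*}$. Let $\chi$ be a smooth cutoff, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Then
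$$
(-\Delta+cd_i^{-2})\bigl(\chi(|y|/\varepsilon)Z\bigr)\leq C\varepsilon^{-n-\beta}\one_{\varepsilon E}-C^{-1}\one_{B_*},
$$
where $E$ is a fixed compact subset of $\Gamma_i\cap B(0,2)$.

Choose a smooth domain $U$ with $E\cup\overline{B_*}\subset U\Subset\Gamma_i\cap B(0,2)$. Let $w_E$ and $w_*$ solve the Dirichlet problem for $-\Delta+cd_i^{-2}$ in $U$, with right-hand sides $\one_E$ and $\one_{B_*}$. For large $C'$, the function $\phi_0=C'w_*-w_E$ is nonnegative on $E$, and hence on $U$ by the maximum principle. Extended by zero, it satisfies $(-\Delta+cd_i^{-2})\phi_0\leq C'\one_{B_*}-\one_E$. A fixed multiple of $\chi(|y|/\varepsilon)Z+C\varepsilon^{2-n-\beta}\phi_0(y/\varepsilon)$ is the required function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:4}]
We construct a boundary that alternates, from one range of scales to the next, between the two models $\Gamma_1$ and $\Gamma_2$. By \eqref{E:calpha} we can fix $c<c_0<c_1<c_2$ and $\beta_i>\beta_i(c_2)$ such that
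$$\bar\beta:=\alpha\beta_1+(1-\alpha)\beta_2<1+\alpha/2.$$
Let $N$ be a large integer, to be chosen, and put $\delta=N^{-1/\alpha}$. Note that $N\delta\to0$ as $N\to\infty$. We assume that $8N\delta<1$.

\emph{Step 1: the domain.} Let $\mathcal C\subset[0,1]$ be the Cantor set of the sums $\sum_{j\geq0}k_j\delta^j/N$ with digits $k_j\in\{0,\dots,N-1\}$. Let $\mathcal C'$ be the subset where all $k_j\leq N-2$. Give both sets the probability measures with independent, uniformly distributed digits. Fixing the first $j$ digits gives a \emph{$j$-piece} of $\mathcal C$, of diameter at most $\delta^j$ and mass $N^{-j}=\delta^{j\alpha}$. Distinct $(j+1)$-pieces are at least $\delta^j/(2N)$ apart. Hence the distribution function $\theta$ of the measure on $\mathcal C$ is $C^{0,\alpha}$, and so is
$$
\Phi(x')=-\theta(x_1)-\dist\bigl((x_1,x_2),\mathcal C\times\mathcal C\bigr)^\alpha .
$$
Let $\chi\in C_0^\infty(\IR^{n-1})$ equal $1$ on $[-3,3]^{n-1}$. For large $R$, the set $\Om=\{|x|<R:x_n>\chi(x')\Phi(x')\}$ is a bounded $C^{0,\alpha}$ domain. Its boundary contains
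$$
S=\{\xi:\ \xi_1\in\mathcal C',\ \xi_2\in\mathcal C,\ \xi_3,\dots,\xi_{n-1}\in[0,1],\ \xi_n=-\theta(\xi_1)\}.
$$
Let $\mu$ be the measure on $S$ induced by the product of the two Cantor measures and Lebesgue measure. On $\mathcal C'$ we have $\theta=\sum_jk_jN^{-j-1}$. Using the coordinates $\xi_2,\dots,\xi_n$, we find
\begin{equation}\label{E:frost}
\mu(B(x,r))\leq C_Nr^{s},\qquad s=n-3+\alpha+\frac{\ln(N-1)}{\ln N}.
\end{equation}

\emph{Step 2: the distance near $S$.} Let $\xi\in S$, $|z|\leq1$ and $\xi+z\notin\Om$. Then
\begin{equation}\label{E:out}
\theta(\xi_1+z_1)-\theta(\xi_1)+\dist\bigl((\xi_1+z_1,\xi_2+z_2),\mathcal C\times\mathcal C\bigr)^\alpha\leq|z| .
\end{equation}
Suppose that $\delta^j\leq z_1\leq\delta^{j-1}$. As $\xi_1\in\mathcal C'$, the interval $(\xi_1,\xi_1+z_1]$ contains a whole $(j+1)$-piece. So $|z|\geq N^{-j-1}\geq N^{-2}z_1^\alpha$. In all cases, therefore, $z_1\leq(N^2|z|)^{1/\alpha}=o(|z|)$.

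Suppose next that $|z|\leq\delta^j/(4N)$. Then $|\theta(\xi_1+z_1)-\theta(\xi_1)|\leq\delta^{(j+1)\alpha}$. For large $j$, the distance in \eqref{E:out} is therefore at most $2\delta^{j+1}$. It is attained in the product of $(j+1)$-pieces containing $(\xi_1,\xi_2)$, and so $d_2(z)\leq4\delta^{j+1}$. If $|z|$ is small enough, this last inequality is trivial for the remaining $j\in\ZZ$.

Define
$$
m(y)=\max\Bigl\{y_1,\ \sup_{j\in\ZZ}\min\Bigl(\frac{\delta^j}{4N}-|y|,\ d_2(y)-4\delta^{j+1}\Bigr)\Bigr\}.
$$
This function is $1$-Lipschitz, and $m(\delta y)=\delta m(y)$. The point $\xi+z$ of $\IR^n\setminus\Om$ nearest to $\xi+y$ has $|z|\leq2|y|$. The two observations above thus give, uniformly in $\xi\in S$,
\begin{equation}\label{E:dm}
\dist(\xi+y,\IR^n\setminus\Om)\geq m(y)-o(|y|)\qquad\text{as }y\to0 .
\end{equation}

\emph{Step 3: a singular subsolution.} Apply Lemma~\ref{L:move}, with the constant $c_2$, along the scales
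$$
1\ \xrightarrow{\ i=1\ }\ \frac1{8N}\ \xrightarrow{\ i=2\ }\ M\delta\ \xrightarrow{\ i=1\ }\ \delta .
$$
Here $M\geq4$ is independent of $N$, and $N$ is so large that $8NM\delta\leq\frac14$. On the supports of the first and third functions, $m\geq d_1$. On the support of the second, $m\geq d_2-4\delta$ and $d_2\geq\eta^2M\delta$. We fix $M$ so large that $c_1/m^2\leq c_2/d_2^2$ there. A positive linear combination of the three functions, chosen to cancel the intermediate terms, is a function $\phi\geq0$ with
$$
(-\Delta+c_1m^{-2})\phi\leq\Lambda\nu_\delta-\nu_1,\qquad\Lambda=CN^{\beta_1}(N\delta)^{-\beta_2}=C\delta^{-\bar\beta},
$$
where $C$ is independent of $N$. The support of $\phi$ is a compact subset of $\{m>0,\ |y|\leq1\}$. Put
$$
K(y)=\sum_{j\geq0}\Lambda^j\delta^{j(2-n)}\phi(\delta^{-j}y).
$$
The sum is locally finite in $\IR^n\setminus\{0\}$, and the inequalities telescope to $(-\Delta+c_1m^{-2})K\leq-\nu_1$ there. In particular $K\neq0$. Moreover $m(y)\geq\kappa|y|$ on the support of $K$ for some $\kappa>0$, and
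$$K(y)\leq C_N|y|^{-b},\qquad b=n-2+\frac{\ln\Lambda}{\ln(1/\delta)}.$$
As $N\to\infty$, we have $2b-n\to n-4+2\bar\beta<n-2+\alpha$ and $s\to n-2+\alpha$. Fix $N$ so that $2b-n<s$. Increasing $b$ if necessary, we may also assume that $n/2<b<n$.

Now average $K(\lambda Oy)$ against a smooth probability density on the dilations $\lambda$ and rotations $O$, concentrated near the identity. This makes $K$ smooth on $\IR^n\setminus\{0\}$. It preserves the bound on $K$ and the condition on its support, with new constants, and gives $\Delta K\geq c_0K/m^2$. Finally, replace $K(y)$ by $K(\delta^{-J}y)$ with $J$ large. By \eqref{E:dm}, for all $\xi\in S$ and all $y\neq0$ in the support of $K$, we then have $\xi+y\in\Om$ and $c/d(\xi+y)^2\leq c_0/m(y)^2$.

\emph{Step 4: superposition.} The function $\psi_0(x)=\int K(x-\xi)\,d\mu(\xi)$ is smooth, nonnegative and nonzero in $\Om$, and $\Delta\psi_0\geq c\psi_0/d^2$. By \eqref{E:frost} and the inequality $0<2b-n<s$,
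$$
\|\psi_0\|^2\leq C\iint|\xi-\xi'|^{n-2b}\,d\mu(\xi)\,d\mu(\xi')<\infty .
$$
Lemma~\ref{L:sub} with $P=c/d^2$ completes the proof.
\end{proof}

It remains to treat general barriers.

\begin{proof}[Proof of Theorem~\ref{T:5}]
(i) Necessity follows by taking a ball, as in the proof of Theorem~\ref{T:1}. For sufficiency, add a constant to $v$ and $V$ so that $T_v\geq0$. Nonzero real solutions of $h''=vh$ then have at most one zero in $(0,1)$. In the limit point case we can therefore find $\ell>0$ and a solution $h$ which is positive on $(0,\ell]$ and not in $L^2(0,\ell)$.

Shrink $\ell$ so that $V\geq v(d)$ on $\{d<2\ell\}$ and normal coordinates $(y,t)\in\partial\Om\times(0,2\ell)$ are valid there. Their Jacobian is $J=\prod_i(1-t\kappa_i(y))$, where the $\kappa_i$ are the principal curvatures \cite[Section 14.6]{GT}. We may assume that $J\geq\frac12$. Then $b=\partial_tJ/(2J)$ and $\partial_tb$ are bounded.

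Let $\psi\in\ker(H^*+E)$ be real, with $E$ large. For $0<\varepsilon<\ell$ put
$$
\kappa=\Bigl(\int_\varepsilon^\ell h^2\Bigr)^{-1},\qquad
w(t)=2\kappa\int_\varepsilon^th(s)^{-2}\int_\varepsilon^sh(\tau)^2\,d\tau\,ds\quad(\varepsilon\leq t\leq\ell).
$$
Let $w=0$ for $t<\varepsilon$ and $w=w(\ell)$ for $t>\ell$. Testing the equation with $w(d)\psi$ gives
\begin{equation}\label{E:test}
\int_\Om\nabla(w\psi)\cdot\nabla\psi+(V+E)w\psi^2=0 .
\end{equation}
In $\{d<\ell\}$ we drop the tangential derivatives, whose contribution is nonnegative. On almost every normal line write $\zeta=J^{1/2}\psi=h\eta$. Integration by parts gives
\begin{align*}
\int_\varepsilon^\ell\bigl((w\psi)'\psi'+vw\psi^2\bigr)J\,dt
={}&\int_\varepsilon^\ell\Bigl(h^2w\eta'^2-\tfrac12(h^2w')'\eta^2+(b'+b^2)w\zeta^2\Bigr)dt\\
&+\Bigl(\tfrac12w'+\Bigl(\frac{h'}h-b\Bigr)w\Bigr)\zeta^2\Big|_{t=\ell-}.
\end{align*}
Since $(h^2w')'=2\kappa h^2$ and $w'\geq0$, this is at least
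$$-\kappa\int_\varepsilon^\ell\zeta^2-C\int_\varepsilon^\ell w\zeta^2-Cw(\ell)\zeta(\ell)^2,$$
with $C$ independent of $\varepsilon$. In $\{d>\ell\}$ the weight is the constant $w(\ell)$ and $V$ is bounded. So the trace inequality for this region absorbs the last term, once $E$ exceeds a constant independent of $\varepsilon$. The same computation with $w\equiv1$ and $\psi\in C_0^\infty(\Om)$ shows that $H$ is bounded below.

For large $E$, \eqref{E:test} therefore yields $\int_\Om w(d)\psi^2\leq\kappa\|\psi\|^2$. As $\varepsilon\to0$, we have $\kappa\to0$ and $\liminf w(t)\geq2\int_0^{\min(t,\ell)}h^{-2}>0$. Fatou's lemma gives $\psi=0$.

(ii) By \cite{D} there is a plane sector $S$, with vertex $0$ and opening less than $2\pi$, whose Hardy constant is less than $\frac14$. Let $d_S=\dist(\cdot,\partial S)$. There are then $\varepsilon>0$ and a smooth domain $U\Subset S$ on which $-\Delta-(\frac14-\varepsilon)d_S^{-2}$ has a negative lowest Dirichlet eigenvalue. Let $\phi_U>0$ be the corresponding eigenfunction.

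Choose a continuous function $q\geq-\frac14$ on $\IR$, with a large period $T$, such that $q(\ln(1/d_S))=-\frac14$ on $U$. Require also that $q+\frac14=\lambda^2$ on an interval of length $1$ in each period, where $\cosh\lambda>e^T$. Put $v(t)=q(\ln(1/t))/t^2$. Then $T_v\geq0$ by Hardy's inequality. A positive nondecreasing solution of $y''=(q+\frac14)y$ grows at least by the factor $\cosh\lambda$ over each period. So $t^{1/2}y(\ln(1/t))$ is not square integrable at $0$, and $T_v$ is limit point.

Put $P=v(d_S)+\varepsilon d_S^{-2}$. Fix a ball $B\Subset U$, a closed subsector $S'\subset S\cup\{0\}$, and a smooth domain $U'\Subset S$ containing $U$ and $E=S'\cap\{e^{-T}\leq|x|\leq1\}$. Let $w$ solve the Dirichlet problem $(-\Delta+P_+)w=\one_B$ in $U'$. Extend $w$ and $\phi_U$ by zero. For large $C$, the function $w+C\phi_U$ is a subsolution of $-\Delta+P$. Mollifying it, and using $\varepsilon>0$, gives a nonnegative $\phi\in C_0^\infty(S)$ which is positive on $E$ and satisfies $\Delta\phi\geq v(d_S)\phi$. By scale invariance,
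$$\psi_0(x)=\sum_{j\geq0}e^{jT/2}\phi(e^{jT}x)$$
satisfies the same inequality in $S$. It has bounded support, it is at most $C|x|^{-1/2}$, and it is at least $C^{-1}|x|^{-1/2}$ on $S'\cap B(0,1)$.

Let $\Om=S\cap(-R,R)^2$, with $R$ so large that $d=d_S$ on the support of $\psi_0$. Lemma~\ref{L:sub} gives $V\geq v(d)$ and a positive $\psi\in\ker H^*$ with $\psi\geq\psi_0$. For $f\in C_0^\infty(\Om)$,
$$\langle f,Hf\rangle=\int\psi^2|\nabla(f/\psi)|^2\geq0.$$
If $H$ were essentially self-adjoint, there would be $f_k\in C_0^\infty(\Om)$ with $f_k\to\psi$ and $Hf_k\to0$. Each $f_k/\psi$ vanishes near $0$, and $|x|\psi^2\geq C^{-1}$ on $S'\cap B(0,1)$. Integration along rays then gives
$$
\int_{S'\cap B(0,1)}|f_k/\psi|^2\leq C\langle f_k,Hf_k\rangle\to0 ,
$$
which contradicts $f_k\to\psi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S.~Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

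\bibitem{AHL} H.~Aikawa, K.~Hirata and T.~Lundh, Martin boundary points of a John domain and unions of convex sets, \emph{J. Math. Soc. Japan} 58 (2006), 247--274.

\bibitem{AGS} S.~B.~Allan, F.~Gesztesy and A.~Sakhnovich, On essential self-adjointness of singular Sturm--Liouville operators, arXiv:2106.13317.

\bibitem{Bru} A.~G.~Brusentsev, Self-adjointness of elliptic differential operators in $L_2(G)$, and correction potentials, \emph{Trans. Moscow Math. Soc.} 65 (2004), 31--61.

\bibitem{CS} L.~Caffarelli and S.~Salsa, \emph{A geometric approach to free boundary problems}, American Mathematical Society, 2005.

\bibitem{D} E.~B.~Davies, The Hardy constant, \emph{Quart. J. Math. Oxford} 46 (1995), 417--431.

\bibitem{DFP} B.~Devyver, M.~Fraas and Y.~Pinchover, Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon, \emph{J. Funct. Anal.} 266 (2014), 4422--4489.

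\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, second edition, Springer, 1983.

\bibitem{NN} Gh.~Nenciu and I.~Nenciu, On confining potentials and essential self-adjointness for Schr\"odinger operators on bounded domains in $\IR^n$, \emph{Ann. Henri Poincar\'e} 10 (2009), 377--394; arXiv:0811.2982.

\bibitem{NN2} Gh.~Nenciu and I.~Nenciu, Weak anisotropic Hardy inequality: essential self-adjointness of drift-diffusion operators on domains in $\IR^d$, revisited, arXiv:2205.10494.

\bibitem{PRS} D.~Prandi, L.~Rizzi and M.~Seri, Quantum confinement on non-complete Riemannian manifolds, arXiv:1609.01724.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of modern mathematical physics II}, Academic Press, 1975.

\bibitem{Ro} D.~W.~Robinson, The weighted Hardy inequality and self-adjointness of symmetric diffusion operators, arXiv:2006.13403.

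\bibitem{W} A.~D.~Ward, \emph{On essential self-adjointness, confining potentials and the $L_p$-Hardy inequality}, PhD thesis, Massey University, 2014.

\end{thebibliography}

\end{document}
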